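\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Uniformization by quasiregular curves]{Uniformization of metric manifolds: quasiregular curves in products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 30C65, 28A75, 53C38}
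\keywords{quasiregular curves, quasisymmetric uniformization, BLD mappings, uniform rectifiability, calibrations}

\begin{abstract}
An Ahlfors $n$-regular, linearly locally contractible $n$-manifold need not have quasisymmetric charts when $n\geq3$. We prove that all such manifolds can nevertheless be uniformized in higher codimension. For each $n\geq2$ there is a number $k$, depending only on $n$, such that every closed oriented manifold of this kind embeds quasisymmetrically in $(\Sp^n)^k$ as a quasiregular curve. The image is Ahlfors $n$-regular, and the sum of the volume forms of the factors is uniformly positive on it. In particular, the image minimizes a convex parametric integral in its homology class.

The main analytic tool is the solvability of $d\eta=h$ on these manifolds with a full gain of one derivative in $L^p$. We also show that they are quasisymmetric to Ahlfors $n$-regular subsets of a Euclidean space whose dimension depends only on $n$.
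\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact metric space $X$ is \textit{Ahlfors $n$-regular} if $C^{-1}r^n\leq\mathcal H^n(B(x,r))\leq Cr^n$ for all $x\in X$ and $0<r\leq\diam X$. It is \textit{linearly locally contractible} if each ball $B(x,r)$ with $r<C^{-1}\diam X$ is contractible in $B(x,Cr)$. An embedding $F$ of $X$ is \textit{quasisymmetric} if there is a homeomorphism $H$ of $[0,\infty)$ such that $d(x,y)\leq t\,d(x,z)$ implies $d(F(x),F(y))\leq H(t)\,d(F(x),F(z))$.

\begin{definition}
An \textit{admissible $n$-manifold}, $n\geq2$, is a closed, connected, oriented topological $n$-manifold with an Ahlfors $n$-regular and linearly locally contractible metric. Its \textit{data} are $n$ and the two constants above.
\end{definition}

These spaces behave in many ways like Riemannian manifolds. They support a $(1,1)$-Poincar\'e inequality by a theorem of Semmes~\cite{SeCurves}, and they are uniformly rectifiable by a theorem of G.~C.~David~\cite{Da}. The uniformization problem asks for concrete models of them. For $n=2$, Bonk and Kleiner~\cite{BK} proved that every admissible sphere is quasisymmetric to $\Sp^2$. The corresponding statement is false in every dimension $n\geq3$; see~\cite{SeGood,HW,PV}.

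Heinonen and Rickman~\cite{HR} proposed to use branched coverings in place of homeomorphisms. They showed that several of the counterexamples admit mappings of bounded length distortion (BLD) onto the sphere. Heinonen and Sullivan~\cite{HS} constructed such mappings locally from a suitable coframe, and Heinonen and Keith~\cite{HKe} gave a condition on the coframe that excludes branching. The existence of the coframe is, however, a hypothesis. Guo and Williams~\cite{GW} proved that a BLD mapping $f\colon X\to Y$ of bounded multiplicity between quasiconvex doubling spaces can be completed to a bi-Lipschitz embedding $(f,\phi)\colon X\to Y\times\R^m$. Together with the non-embeddable examples of Semmes~\cite{SeNon} and Laakso~\cite{La}, this shows that BLD mappings onto the sphere do not always exist.

In this paper we prove an existence theorem that needs no extra hypothesis. The idea is to use several mappings into the sphere, and to require positivity only of the sum of their Jacobians. Let
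\[
\omega=\sum_{i=1}^k\operatorname{pr}_i^*\vol_{\Sp^n}
\]
be the sum of the volume forms of the factors of $(\Sp^n)^k$. Following Pankka~\cite{Pa}, a continuous $W^{1,n}$-mapping $F$ from an oriented Riemannian $n$-manifold into $(\Sp^n)^k$ is a \textit{quasiregular $\omega$-curve} if $|DF|^n\leq K\star F^*\omega$ almost everywhere. For $k=1$ these are the quasiregular mappings, and for $n=2$ they include the holomorphic curves in $(\mathbb{CP}^1)^k$. Curves into products were studied by Heikkil\"a, Pankka and Prywes~\cite{HPP}.

An admissible manifold contained in a Euclidean space has an oriented tangent plane at almost every point. We represent this plane by a unit $n$-vector $\tau$; see Section~\ref{subsec:orientation}. We regard $(\Sp^n)^k$ as a subset of $\R^{(n+1)k}$.

\subsection{Main results}

\begin{thmA}\label{thm:A}
For every $n\geq2$ there is an integer $k=k(n)$ with the following property. Every admissible $n$-manifold $X$ has a quasisymmetric embedding $F\colon X\to(\Sp^n)^k$ such that $X'=F(X)$ is admissible and, for some $c>0$,
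\begin{equation}\label{eq:positive}
\langle\omega,\tau\rangle\geq c\qquad\mathcal H^n\text{-almost everywhere on }X'.
\end{equation}
\end{thmA}

Both $X$ and $X'$ support a Poincar\'e inequality. Hence, by~\cite{HKST}, $F$ is a Sobolev mapping whose minimal upper gradient satisfies $|\nabla F|^n\leq CJ_F$, where $J_F$ is the volume Jacobian of $F\colon X\to X'$. If we write $\star F^*\omega=(\langle\omega,\tau\rangle\circ F)J_F$, then \eqref{eq:positive} gives
\[
|\nabla F|^n\leq K\star F^*\omega\qquad\text{almost everywhere on }X.
\]
Thus $F$ is an injective quasiregular $\omega$-curve. Theorem~\ref{thm:A} is in this sense a metric counterpart of the projective embedding of compact Riemann surfaces. It also shows that the singular examples mentioned above all occur as solutions of variational problems in one smooth manifold.

\begin{corollary}\label{cor:min}
Every admissible $n$-manifold is quasisymmetric to an admissible manifold $X'\subset(\Sp^n)^{k(n)}$ which, for some $c>0$, minimizes the integral of the norm $\Phi(\xi)=\max\{|\langle\omega,\xi\rangle|,c|\xi|\}$ among all integral cycles homologous to it.
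\end{corollary}

The closest earlier result is David's theorem~\cite[Corollary 7.1]{Da}, based on work of Semmes~\cite{Se99}: an admissible manifold is quasisymmetric to an admissible subset of some $\R^N$. It gives no positivity, and $N$ depends on the manifold. Our second result removes this dependence.

\begin{thmA}\label{thm:B}
Every admissible $n$-manifold is quasisymmetric to an admissible subset of $\R^{N(n)}$, where $N(n)=14(n+1)(11n+4)$.
\end{thmA}

On a Lipschitz manifold one obtains positivity by collapsing each chart of a finite atlas onto $\Sp^n$. Without charts, the mappings at our disposal have Jacobians that change sign at arbitrarily small scales. We correct them with the following theorem.

\begin{thmA}\label{thm:C}
Let $X\subset\R^N$ be an admissible $n$-manifold and let $1<p<\infty$. For every $h\in L^p(X)$ with mean zero there is a form $\eta=\sum_{|I|=n-1}\eta_I\,dx_I$, with coefficients in the Haj\l asz--Sobolev space $M^{1,p}(X)$, such that
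\[
\langle d\eta,\tau\rangle=h\quad\text{almost everywhere},\qquad\|\eta\|_{M^{1,p}}\leq C\|h\|_p.
\]
If $\diam X=1$, then $C$ depends only on $p$, $N$ and the data.
\end{thmA}

In particular, $h$ is a sum of $\binom N{n-1}$ Jacobians. For representations by Jacobians in Euclidean spaces, see~\cite{CLMS}.

Theorem~\ref{thm:A} has the following limits. By the examples cited above, the embedding cannot be taken bi-Lipschitz, and one cannot take $k=1$ even for spheres when $n\geq3$. The individual components of $F$ are not claimed to be quasiregular, and the theorem does not characterize the quasisymmetric images of $\Sp^n$. Our value of $k(n)$ is large, and we do not know the smallest one.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the known results that we use and sets up integration of forms. In Section~\ref{sec:div} we prove Theorem~\ref{thm:C}. Singular integrals solve the equation at the scales where $X$ is close to a Lipschitz graph, and a cohomological lemma joins these solutions. Section~\ref{sec:nested} describes a way to build quasisymmetric embeddings with regular image. We use it in Section~\ref{sec:dim} to prove Theorem~\ref{thm:B}, and again in Section~\ref{sec:curve} to prove Theorem~\ref{thm:A}.

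\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Linear local contractibility is a quasisymmetric invariant. Hence a quasisymmetric image of an admissible $n$-manifold is admissible as soon as it is Ahlfors $n$-regular. We start from the following result.

\begin{theorem}[{\cite[Theorem 1.13 and Corollary 7.1]{Da}}]\label{thm:David}
Every admissible manifold is uniformly rectifiable, and is quasisymmetric to an admissible subset of some Euclidean space.
\end{theorem}

From now on $X\subset\R^N$ is admissible, $\diam X=1$, and $\mu=\mathcal H^n|_X$. Balls in $X$ are written $B(x,r)$ and balls in $\R^N$ are written $\BB(x,r)$. The open $s$-neighborhood of $X$ in $\R^N$ is $U_s$. The uncentered maximal operator on $X$ is $M$. Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $N$, the data and the Lebesgue exponents involved, unless we say otherwise.

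By a construction of Borsuk (see~\cite[Section 2]{Da} and~\cite{SeCurves}), there are $c>0$ and a continuous retraction $R\colon U_c\to X$ with
\begin{equation}\label{eq:retr}
|R(z)-z|\leq C\dist(z,X).
\end{equation}

\subsection{Uniform rectifiability}
We use the dyadic cubes of~\cite{DS1}. They form nested partitions of $X$, the first of which is $\{X\}$. A cube $Q$ of generation $j\geq0$ has size $\ell(Q)=2^{-j}$ and a center $x_Q$, with
\[
B(x_Q,c_0\ell(Q))\subset Q\subset B(x_Q,C_0\ell(Q)),\qquad c_0\leq1\leq C_0.
\]
Put $B_Q=B(x_Q,16C_0\ell(Q))$ and $h(Q)=\int_Qh\,d\mu$. A family $\mathcal C$ of cubes is \textit{$A$-Carleson} if $\sum_{Q\in\mathcal C,\,Q\subset Q_0}\mu(Q)\leq A\mu(Q_0)$ for every cube $Q_0$. By the John--Nirenberg lemma, this implies
\begin{equation}\label{eq:JN}
\Big\|\sum_{Q\in\mathcal C,\,Q\subset Q_0}\one_Q\Big\|_p\leq C(A,p)\,\mu(Q_0)^{1/p},\qquad p<\infty.
\end{equation}

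A \textit{tree} is a family $S$ of subcubes of a top cube $Q_S\in S$ with two properties. If $Q\in S$, then all cubes between $Q$ and $Q_S$ belong to $S$. Moreover, either all or none of the children of $Q$ belong to $S$. A cube $Q$ is \textit{$\rho$-flat} if $B_Q$ lies within distance $\rho\ell(Q)$ of an affine $n$-plane. Since $X$ is uniformly rectifiable, the following holds.

\begin{theorem}[David--Semmes~\cite{DS1,DS2}]\label{thm:DS}
\leavevmode
\begin{enumerate}
\item For $0<\rho<1$, the cubes that are not $\rho$-flat form a $C\rho^{-n-2}$-Carleson family.
\item For each $\varepsilon>0$, the cubes can be partitioned into bad cubes and trees, so that the bad cubes and the tops of the trees form a $C(\varepsilon)$-Carleson family. For each tree $S$ there is an $n$-dimensional $\varepsilon$-Lipschitz graph $\Gamma_S$ such that $\dist(y,\Gamma_S)\leq\varepsilon\ell(Q)$ whenever $Q\in S$ and $y\in B_Q$.
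\end{enumerate}
\end{theorem}

Part (1) is the Carleson estimate for the squares of the numbers $\beta_2$, combined with the elementary bound $\beta_\infty(x,r)^{n+2}\lesssim\beta_2(x,2r)^2$. Part (2) is the corona decomposition. It is usually stated with $2Q$ in place of $B_Q$. Our version follows by decreasing $\varepsilon$ and declaring the first few generations of each tree bad.

We also need a standard variant of Bojarski's lemma~\cite{Bo}.

\begin{lemma}\label{lem:sum}
Let $1<p<q\leq\infty$. Suppose that $g_i\geq0$ vanishes outside $B(x_{Q_i},C\ell(Q_i))$ and that $\|g_i\|_q\leq\lambda_i\mu(Q_i)^{1/q}$. Then $\|\sum g_i\|_p\lesssim\|\sum\lambda_i\one_{Q_i}\|_p$.
\end{lemma}
\begin{proof}
For $\varphi\geq0$, H\"older's inequality gives $\int g_i\varphi\,d\mu\lesssim\lambda_i\int_{Q_i}M(\varphi^{q'})^{1/q'}d\mu$. Sum over $i$ and apply the maximal theorem, using $q'<p'$.
\end{proof}

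\subsection{Degree and metric orientation}\label{subsec:orientation}
The facts in this subsection are essentially known; compare~\cite{HR,HS,BMW}. Fix a small constant $\varepsilon_0>0$. Call a ball $B(x,4r)$, $r\leq1$, \textit{flat} if it lies within distance $\varepsilon_0r$ of an affine $n$-plane $P$. Let $\pi$ be the orthogonal projection onto $P$, let $\Delta(z,t)$ denote a disc in $P$, and put
\begin{equation}\label{eq:W}
W=B(x,4r)\cap\pi^{-1}\big(\Delta(\pi x,2r)\big).
\end{equation}
Then $\overline W\subset B(x,3r)$, so $\pi\colon W\to\Delta(\pi x,2r)$ is proper.

\begin{lemma}\label{lem:degree}
If $\varepsilon_0$ is small enough, this mapping has degree $\pm1$.
\end{lemma}
\begin{proof}
Let $\psi\colon X\to\Sp^n$ have degree one and be equal to a point $\infty$ outside $B(x,r/2)$. By \eqref{eq:retr}, for $y\in\overline W$ and $0\leq t\leq 1$ the point $R((1-t)y+t\pi y)$ is within $r/4$ of $y$. Hence $\psi$ is homotopic to the mapping equal to $\psi\circ R\circ\pi$ on $W$ and to $\infty$ elsewhere.

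Define $\psi'=\psi\circ R$ on $\pi(\overline W)$, and $\psi'=\infty$ on $P\setminus\Delta(\pi x,r)$. These definitions agree on the overlap. Since $\dim P=n$, the mapping $\psi'$ extends continuously to $P$. Therefore $1=\deg\psi'\cdot\deg\pi$.
\end{proof}

We always orient $P$ so that the degree is $+1$.

The set $X$ is rectifiable and Ahlfors regular. So at almost every $x$ it has a tangent plane $T_x$ with $\dist(y,x+T_x)=o(|y-x|)$ for $y\in X$, and Lipschitz functions are differentiable along $X$ almost everywhere. Orient $T_x$ by Lemma~\ref{lem:degree}, applied to small balls about $x$, and let $\tau(x)$ be its unit $n$-vector. This field is measurable, because the degree is stable under small changes of the center and the plane.

For a Lipschitz mapping $u$ into $\R^n$ or $\Sp^n$, put $J(u)=\langle u^*\vol,\tau\rangle$. Where $u$ is differentiable and $J(u)\neq0$, the local degree of $u$ is the sign of $J(u)$. If $u$ maps an open set $G\subset X$ properly into a domain $G'$, the area formula therefore gives
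\begin{equation}\label{eq:degree}
\int_G(\varphi\circ u)J(u)\,d\mu=\deg(u|_G)\int_{G'}\varphi.
\end{equation}
In particular, $\int_XJ(u)\,d\mu=0$ for $u\colon X\to\R^n$. Write $\int_X\alpha=\int\langle\alpha,\tau\rangle\,d\mu$ and
\[
D\eta=\langle d\eta,\tau\rangle=\sum_IJ(\eta_I,x_I),\qquad\eta=\sum_{|I|=n-1}\eta_I\,dx_I.
\]
We obtain Stokes' formula: $\int D\eta\,d\mu=0$ whenever $\eta$ has Lipschitz coefficients.

\subsection{Sobolev forms}
A function $g$ is a \textit{majorant} of a form $\eta$ if, outside a null set,
\[
|\eta(x)|\leq g(x)\quad\text{and}\quad|\eta(x)-\eta(y)|\leq|x-y|\big(g(x)+g(y)\big).
\]
The infimum of $\|g\|_p$ over all majorants is equivalent to the $M^{1,p}$-norm of~\cite{Ha}. Up to a null set, $\eta$ is $2t$-Lipschitz on $\{g\leq t\}$. Thus $D\eta$ is defined almost everywhere, and $|D\eta|\lesssim g$. If $\eta_i$ has majorant $g_i$ and $\sum g_i<\infty$ almost everywhere, it follows that $\sum\eta_i$ has majorant $\sum g_i$ and that $D\sum\eta_i=\sum D\eta_i$.

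\section{The equation $d\eta=h$ on admissible manifolds}\label{sec:div}

Say that a function is \textit{$q$-solvable at $Q$} if it equals $D\eta$, where $\eta$ has a majorant $g$ that vanishes outside $B(x_Q,C\ell(Q))$ and satisfies $\|g\|_q\leq C\mu(Q)^{1/q}$. A \textit{cocycle at $Q$} is a smooth closed $n$-form $\alpha$ on $U_{c\ell(Q)}$ that vanishes outside $\BB(x_Q,C\ell(Q))$ and satisfies $|\nabla^j\alpha|\leq C_j\ell(Q)^{-j}$ for all $j\geq 0$. Whenever we use these terms, the constants are uniform in the sense of Section~\ref{sec:prelim}.

\subsection{Auxiliary results}
Flat balls produce cocycles. Let $B(x,4r)$ be flat, with $x\in Q$ and $r\approx\ell(Q)$. Let $\varphi\in C_c^\infty(\Delta(\pi x,2r))$ satisfy $|\nabla^j\varphi|\leq C_jr^{-j}$. Then
\begin{equation}\label{eq:cocycle}
\one_{\BB(x,3r)}\,\pi^*(\varphi\vol_P)
\end{equation}
is a cocycle at $Q$, because on $U_{r/10}$ it vanishes near $\partial\BB(x,3r)$. By \eqref{eq:degree}, its integral over $X$ is $\int\varphi$.

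By Theorem~\ref{thm:DS}(1), every cube $Q$ contains a flat ball of radius comparable to $\ell(Q)$. So we can fix a cocycle $\alpha_Q$ at $Q$ with integral $\ell(Q)^n$. Put
\[
b_Q=\ell(Q)^{-n}\langle\alpha_Q,\tau\rangle,\qquad\text{so that }\int b_Q\,d\mu=1.
\]

\begin{lemma}\label{lem:primitive}
If $\alpha$ is a cocycle at $Q$ and $\int_X\alpha=0$, then $\langle\alpha,\tau\rangle$ is $\infty$-solvable at $Q$.
\end{lemma}
\begin{proof}
Cohomology has real coefficients. If a closed $n$-form near $X$ has zero class in $H^n(X)$, then by \eqref{eq:retr} it is exact in a smaller neighborhood, so its integral is zero. Thus integration defines a functional on $H^n(X)\cong\R$. This functional is nonzero on $\alpha_Q$. It follows that $\alpha$ has zero class in $H^n(X)$.

Rescale so that $x_Q=0$ and $\ell(Q)=1$. Then $\alpha$ is defined on some $U_\kappa$, $\kappa\leq1$, and vanishes outside $K=\overline{\BB}(0,C)$. By linear local contractibility, there are a constant $L>C+1$ and a connected open set $G\subset X$ with $X\cap K\subset G\subset\BB(0,L-1)$.

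For $s>0$, let $V$ be the union of the open Euclidean cubes of side $4s$ centered at the points $z\in s\mathbb Z^N$ with $\dist(z,X)\leq\sqrt Ns$. Choose the constant $s$ so small that $R$ is defined on $V$ and moves its points by less than $\kappa$. Set
\[
O=V\cap(-L-3,L+3)^N,\qquad O'=O\setminus[-L,L]^N.
\]

We claim that the class of $\alpha$ vanishes in $H^n(O,O')$. The mapping $H^n_c(G)\to H^n(X)$ is an isomorphism. Hence the class of $\alpha$ vanishes in $H^n(X,X\setminus K')$ for some compact set $K'$ with $X\cap K\subset K'\subset G$. The inclusion $(O,O')\to(U_\kappa,U_\kappa\setminus K)$ is homotopic to $R$ along straight segments, and $R$ maps $(O,O')$ into $(X,X\setminus K')$. This proves the claim. By the relative de Rham theorem, $(\alpha,0)$ lies in the range of the operator
\[
(\beta,\zeta)\longmapsto\big(d\beta,\ \beta|_{O'}-d\zeta\big),
\]
where $\beta$ is a smooth $(n-1)$-form on $O$ and $\zeta$ is a smooth $(n-2)$-form on $O'$.

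It remains to bound the primitive. The sets $O$ and $O'$ are finite unions of convex open sets, so $H^n(O,O')$ is finite-dimensional. Hence this operator between Fr\'echet spaces has closed range, and it is open onto its range. Let $O_1$ be the union of the concentric closed cubes of side $2s$, intersected with $[-L-2,L+2]^N$. We can then choose a preimage $(\beta,\zeta)$ of $(\alpha,0)$ whose $C^2$-norms, on $O_1$ and on $O_1\setminus(-L-1,L+1)^N$ respectively, are bounded in terms of finitely many derivatives of $\alpha$. Only finitely many configurations of cubes can occur in $(-L-3,L+3)^N$. So the bound is uniform.

Let $\chi$ be a fixed cutoff function, equal to $1$ near $[-L-1,L+1]^N$ and supported in $(-L-2,L+2)^N$. The form $\eta=\chi\beta+d\chi\wedge\zeta$ satisfies $d\eta=\alpha$, and it has bounded $C^1$-norm on $U_{s/2}$. Its restriction to $X$ is therefore Lipschitz with a uniform constant, and vanishes outside a ball of uniform radius.
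\end{proof}

Fix a corona decomposition with a small constant $\varepsilon$. We may assume that all cubes with $2C_0\ell(Q)>1$ are bad. For a tree $S$, let $\mathcal F_S$ be the family of its minimal cubes, and let $Z_S=Q_S\setminus\bigcup\mathcal F_S$. The cubes of $S$ below a given cube of $S$ form a tree with the same graph, and the next lemma applies to such trees as well.

\begin{lemma}\label{lem:tree}
Let $|h|\leq1$ and $1<q<\infty$. Then the function
\[
e_S=h\one_{Z_S}+\sum_{Q\in\mathcal F_S}h(Q)b_Q-h(Q_S)b_{Q_S}
\]
is $q$-solvable at $Q_S$.
\end{lemma}
\begin{proof}
Write $Z=Z_S$, $x_0=x_{Q_S}$ and $r=2C_0\ell(Q_S)$. Let $P$ be the plane through $x_0$ parallel to the base plane of $\Gamma_S$. For small $\varepsilon$, the ball $B(x_0,4r)$ is flat with respect to $P$. Let $\pi$ and $W$ be as in \eqref{eq:W}.

\textit{Step 1: the projection.} If $x\in Q\in S$ and $y\in B(x_0,4r)$, then
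\begin{equation}\label{eq:cone}
|x-y|\geq\tfrac1{10}c_0\ell(Q)\quad\Longrightarrow\quad|\pi x-\pi y|\geq\tfrac12|x-y|.
\end{equation}
Indeed, let $Q'\supset Q$ be the smallest cube of $S$ with $y\in B_{Q'}$. Then $\ell(Q')\lesssim|x-y|$, and both points lie within $\varepsilon\ell(Q')$ of $\Gamma_S$. This gives \eqref{eq:cone} when $\varepsilon$ is small.

For $x\in Z$, the conclusion of \eqref{eq:cone} holds for all $y\in W$. Thus $x$ is the only point of $W$ above $\pi x$, and the local degree of $\pi$ at $x$ is $+1$. Consequently $J(\pi)\geq2^{-n}$ almost everywhere on $Z$. By \eqref{eq:cone} again, the discs $\Delta_Q=\Delta(\pi x_Q,c_0\ell(Q)/4)$, $Q\in\mathcal F_S$, are disjoint from each other and from $\pi(Z)$. Moreover, $W\cap\pi^{-1}(\Delta_Q)\subset B(x_Q,c_0\ell(Q)/2)$.

\textit{Step 2: the equation in the plane.} Let $\varphi_Q$ be a rescaled standard bump function, supported in $\Delta_Q$ and with integral one. Define $\sigma$ on $P$ by
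\[
\sigma\circ\pi=h/J(\pi)\ \text{ on }Z,\qquad\sigma=h(Q)\varphi_Q\ \text{ on }\Delta_Q,\qquad\sigma=0\ \text{ elsewhere}.
\]
Then $|\sigma|\lesssim1$, $\sigma$ vanishes outside $\Delta(x_0,r)$, and $\int\sigma=h(Q_S)$. Let $v$ be the gradient of the Newtonian potential of $\sigma$. Then $\dive v=\sigma$ and $|v|\lesssim r$. By the Calder\'on--Zygmund theorem, $\|\nabla v\|_q\lesssim r^{n/q}$.

Take a standard cutoff $\chi$, equal to $1$ on $\Delta(x_0,3r/2)$ and supported in $\Delta(x_0,7r/4)$. Then $\dive(\chi v)=\sigma+\sigma'$, where $\sigma'=\nabla\chi\cdot v$. The function $\sigma'$ is smooth, $|\nabla^j\sigma'|\leq C_jr^{-j}$, and $\int\sigma'=-h(Q_S)$. Define
\[
\eta=\one_W\,\pi^*(\iota_{\chi v}\vol_P).
\]

\textit{Step 3: the majorant.} Let $\nu=\pi_\#(\mu|_W)$ and
\[
d(z)=\inf_{Q\in S}\big(|z-\pi x_Q|+\ell(Q)\big),\qquad z\in P.
\]
If $t>d(z)$, choose $Q\in S$ with $|z-\pi x_Q|+\ell(Q)<t$. By \eqref{eq:cone}, the part of $W$ above $\Delta(z,t)$ lies in $B(x_Q,4t)$. Hence
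\begin{equation}\label{eq:nu}
\nu(\Delta(z,t))\lesssim t^n\qquad\text{for }t>d(z).
\end{equation}

Suppose that $d(z)>0$. The disc $\Delta(z,d(z)/2)$ misses $\pi(Z)$, and it meets $\Delta_Q$ only if $\ell(Q)\geq d(z)/4$. So $\sigma$ is smooth on this disc, with $|\nabla\sigma|\lesssim1/d(z)$. The Laplacian of $v$ is $\nabla\sigma$, and the interior gradient estimate for Poisson's equation gives
\[
\sup_{\Delta(z,d(z)/4)}|\nabla v|\lesssim1+d(z)^{-n}\int_{\Delta(z,d(z)/2)}|\nabla v|.
\]
Thus, at every $z\in P$, the centered maximal function of $|\nabla v|$ is bounded by a constant times
\[
G(z)=1+\sup_{t>d(z)}t^{-n}\int_{\Delta(z,t)}|\nabla v|.
\]
It follows that $|v(z)-v(z')|\lesssim|z-z'|(G(z)+G(z'))$ for all $z,z'$. Also $|\eta|\lesssim r$, and $\eta$ vanishes within distance $r/4$ of $X\setminus W$. Hence $C\one_W\,G\circ\pi$ is a majorant of $\eta$.

By \eqref{eq:nu} and the $5r$-covering lemma, the truncated maximal operator in the definition of $G$ is of weak type $(1,1)$ from Lebesgue measure to $\nu$. It is also bounded on $L^\infty$. Interpolation gives $\|G\|_{L^q(\nu)}\lesssim r^{n/q}$. Thus $D\eta$ is $q$-solvable at $Q_S$.

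\textit{Step 4: comparison with $e_S$.} The field $v$ is smooth on $\{d>0\}$, and $\nu$ is absolutely continuous on $\{d=0\}$ by \eqref{eq:nu}. So $\chi v$ is differentiable $\nu$-almost everywhere, with divergence $\sigma+\sigma'$. The chain rule gives
\[
D\eta=h\one_Z+\sum_{Q\in\mathcal F_S}h(Q)\one_W(\varphi_Q\circ\pi)J(\pi)+\one_W(\sigma'\circ\pi)J(\pi).
\]
The last term comes from a cocycle of the form \eqref{eq:cocycle}, with integral $-h(Q_S)$. By Lemma~\ref{lem:primitive}, it differs from $-h(Q_S)b_{Q_S}$ by a function that is $\infty$-solvable at $Q_S$.

The term indexed by $Q$ comes from the form $h(Q)\one_{\BB(x_Q,c_0\ell(Q))}\pi^*(\varphi_Q\vol_P)$. By \eqref{eq:cone}, on $U_{c_0\ell(Q)/100}$ this form vanishes near the boundary of the ball. So it is a cocycle at $Q$, and its integral is $h(Q)$ by \eqref{eq:degree}. The term therefore differs from $h(Q)b_Q$ by a function that is $\infty$-solvable at $Q$. The cubes of $\mathcal F_S$ are disjoint, so Lemma~\ref{lem:sum} shows that the sum of these differences is $q$-solvable at $Q_S$.
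\end{proof}

\begin{lemma}\label{lem:atom}
Let $1<q<\infty$. If $|h|\leq\one_{Q_0}$ and $h(Q_0)=0$, then $h$ is $q$-solvable at $Q_0$.
\end{lemma}
\begin{proof}
Restrict the corona decomposition to the subcubes of $Q_0$. Regard each bad cube as a tree $S$ with one element; then $e_S=0$. For $Q\in\mathcal F_S$, Lemma~\ref{lem:primitive} shows that
\[
\sum_{Q'\text{ a child of }Q}h(Q')b_{Q'}-h(Q)b_Q
\]
is $\infty$-solvable at $Q$. Add all these functions to $e_S$, and call the result $\tilde e_S$. By Lemmas~\ref{lem:tree} and~\ref{lem:sum}, $\tilde e_S$ is $2q$-solvable at $Q_S$. By Lemma~\ref{lem:sum} and \eqref{eq:JN}, $\sum_S\tilde e_S$ is $q$-solvable at $Q_0$.

We show that this sum is $h$. Let $\mathcal T_0=\{Q_0\}$. Let $\mathcal T_{m+1}$ consist of the children of the minimal cubes of the trees with top in $\mathcal T_m$. The sum of $\tilde e_S$ over the trees with top in $\mathcal T_0\cup\dots\cup\mathcal T_{m-1}$ telescopes to
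\[
h\one_{Q_0\setminus\bigcup\mathcal T_m}+\sum_{Q\in\mathcal T_m}h(Q)b_Q.
\]
The Carleson condition gives $\mu(\bigcup\mathcal T_m)\to0$. So this expression tends to $h$ in $L^q$, by Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Normalize $h$ so that $|h|$ has mean one, and let $h^*\geq1$ be its dyadic maximal function. Put $E_0=X$ and $E_j=\{h^*>2^j\}$ for $j\geq1$. Let $Q_{j,i}$ be the maximal cubes in $E_j$. Define $h_j$ by replacing $h$ with its mean on each $Q_{j,i}$. Then $h_0=0$, $|h_j|\lesssim2^j$, and $h_j\to h$ almost everywhere. Thus
\[
h=\sum_{j,i}(h_{j+1}-h_j)\one_{Q_{j,i}},
\]
and each term has mean zero. Solve for each term by Lemma~\ref{lem:atom} with $q=2p$, and add the solutions. By Lemma~\ref{lem:sum}, the sum has a majorant $g$ with
\[
\|g\|_p\lesssim\Big\|\sum_j2^j\one_{E_j}\Big\|_p\lesssim\|h^*\|_p\lesssim\|h\|_p.\qedhere
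\]
\end{proof}

\section{Quasisymmetric embeddings from nested open sets}\label{sec:nested}

The construction below is a variant of the one used by Semmes~\cite{Se93,Se99}, which goes back to Assouad~\cite{As}. We need a version in which the number of coordinates does not depend on the data.

Let $X=\Omega_0\supset\Omega_1\supset\cdots$ be open subsets of $X$, and let $a>1$. Put $\delta_0\equiv1$ and $\delta_j=\dist(\cdot,X\setminus\Omega_j)$ for $j\geq1$. Let $\gamma(x,r)$ be the largest $j\geq1$ with $\delta_j(x)>ar$, or $0$ if there is no such $j$.

\begin{proposition}\label{prop:nested}
Let $a$ be sufficiently large, and let $L\geq7$ be an integer. Suppose that the sets $\Omega_j$ and the mappings $u_j\colon X\to\R^m$, $j\geq0$, satisfy:
\begin{enumerate}
\item[(i)] $\mu\big(\Omega_{j+1}\cap B(x,\delta_j(x)/2)\big)\leq a^{-3n}\delta_j(x)^n$ for all $x\in\Omega_j$;
\item[(ii)] $u_j$ is $a^2$-Lipschitz and vanishes outside $\Omega_j$;
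\item[(iii)] $|u_j(x)-u_j(y)|\geq a^{-1}|x-y|$ when $j=\gamma(x,|x-y|)$.
\end{enumerate}
Define $\Psi=(\Psi_1,\dots,\Psi_L)\colon X\to\R^{mL}$ by $\Psi_i=\sum_{j\equiv i\ (\mathrm{mod}\ L)}a^ju_j$. Then, with constants that may depend on $a$ and $L$,
\begin{equation}\label{eq:Psi}
|\Psi(x)-\Psi(y)|\approx a^{\gamma(x,|x-y|)}|x-y|.
\end{equation}
Moreover, every mapping that satisfies \eqref{eq:Psi} is a quasisymmetric embedding, has Ahlfors $n$-regular image, and sends null sets to null sets.
\end{proposition}
\begin{proof}
The ball about $x$ of radius $\min\{\delta_{j+1}(x),\delta_j(x)/2\}$ lies in the set measured in (i). Hence, for large $a$,
\begin{equation}\label{eq:decay}
\delta_{j+1}\leq a^{-2}\delta_j.
\end{equation}
In particular, $\gamma$ is finite and the series converge uniformly.

Let $r=|x-y|$ and $\gamma=\gamma(x,r)$. For $j\leq\gamma$ we have $a^j|u_j(x)-u_j(y)|\leq a^{j+2}r$. For $j>\gamma$, use $|u_j|\leq a^2\delta_j$, \eqref{eq:decay}, and the fact that $\delta_{\gamma+1}\leq2ar$ at $x$ and $y$. This gives
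\[
a^j|u_j(x)-u_j(y)|\leq4a^{\gamma+5-(j-\gamma)}r.
\]
The upper bound in \eqref{eq:Psi} follows. For $i\equiv\gamma\pmod L$, condition (iii) gives the lower bound:
\[
|\Psi_i(x)-\Psi_i(y)|\geq\big(a^{\gamma-1}-2a^{\gamma+2-L}-8a^{\gamma+5-L}\big)r\geq\tfrac12a^{\gamma-1}r.
\]

Put $\varrho(x,r)=a^{\gamma(x,r)}r$. By \eqref{eq:decay},
\begin{equation}\label{eq:power}
\frac tr\leq\frac{\varrho(x,t)}{\varrho(x,r)}\leq a\Big(\frac tr\Big)^{1/2},\qquad0<t\leq r.
\end{equation}
So \eqref{eq:Psi} implies quasisymmetry.

To prove regularity, let $m_i$ be the supremum of
\[
\delta_j(x)^{-n}\mu\big(\Omega_{j+i}\cap B(x,\delta_j(x)/2)\big)
\]
over all $j$ and $x\in\Omega_j$. Cover $\Omega_{j+1}\cap B(x,\delta_j(x)/2)$ by balls $B(y,\delta_{j+1}(y)/2)$, centered in this set, whose fifths are disjoint. The fifths lie in $\Omega_{j+1}\cap B(x,3\delta_j(x)/4)$. By boundedly many applications of (i), this set has measure $\lesssim a^{-3n}\delta_j(x)^n$. Hence $m_{i+1}\leq Ca^{-3n}m_i$, and so $m_i\leq a^{-2ni}$ for $i\geq1$.

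Now let $r\leq1$ and $\gamma=\gamma(x,r)$. The same covering, applied to $\Omega_{\gamma+1}\cap B(x,r)$, gives
\[
\mu\big(\Omega_{\gamma+1+i}\cap B(x,r)\big)\lesssim a^{-2ni}(ar)^n,\qquad i\geq0.
\]
Also $B(x,r)\subset\Omega_\gamma$. Let $\lambda$ be the measure with density $a^{nj}$ on $\Omega_j\setminus\Omega_{j+1}$. These two facts show that $\lambda(B(x,r))\approx\varrho(x,r)^n$. By \eqref{eq:Psi} and \eqref{eq:power}, the measure $\Psi_\#\lambda$ gives mass $\approx s^n$ to balls of radius $s\leq\diam\Psi(X)$ in $\Psi(X)$. It is therefore comparable to $\mathcal H^n$ on $\Psi(X)$. This proves the last two assertions.
\end{proof}

In the two remaining sections, implicit constants do not depend on $a$ until $a$ has been fixed.

\section{Reduction of the ambient dimension}\label{sec:dim}

We use random linear mappings, as is customary in dimension reduction; see~\cite{NN} for a probabilistic form of Assouad's theorem. The point here is that the chords of $X$ near a typical point, taken over all scales together, have few directions.

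\subsection{Auxiliary results}
For a cube $Q$, put
\[
\Theta(Q)=\Big\{\frac{x-y}{|x-y|}:\ x\in Q,\ y\in X,\ \tfrac12\ell(Q)<|x-y|\leq\ell(Q)\Big\}.
\]

\begin{lemma}\label{lem:directions}
Let $Q_0$ be a cube and let $\rho>0$ be small. For $x\in Q_0$, the set $\bigcup_{x\in Q\subset Q_0}\Theta(Q)$ can be covered by $\mathcal N(x)$ balls of radius $C\rho$, where
\[
\int_{Q_0}\mathcal N\,d\mu\lesssim\rho^{-3n-3}\mu(Q_0).
\]
\end{lemma}
\begin{proof}
By Ahlfors regularity, each $\Theta(Q)$ is covered by $\lesssim\rho^{-2n}$ balls of radius $\rho$.

Let $\tau_Q$ be the mean of $\tau$ over $Q$, and choose an integer $s$ with $2^{-s}\approx\rho$. Call $Q$ \textit{quiet} if $|\tau_{Q'}-\tau_Q|\leq\rho$ for every cube $Q'$ lying $s$ generations below $Q$. If $Q$ is not quiet, then these cubes satisfy
\[
\sum_{Q'}|\tau_{Q'}-\tau_Q|^2\mu(Q')\gtrsim\rho^{n+2}\mu(Q).
\]
By orthogonality of martingale differences, the sum of the left side over all $Q\subset Q_0$ is at most $s\mu(Q_0)$. Call $Q$ \textit{good} if it is quiet and $\rho$-flat. By Theorem~\ref{thm:DS}(1), the subcubes of $Q_0$ that are not good have total measure $\lesssim\rho^{-n-3}\mu(Q_0)$. Their contribution to $\int\mathcal N$ is thus $\lesssim\rho^{-3n-3}\mu(Q_0)$.

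Let $Q$ be good, with approximating plane $P$, and let $\xi$ be the unit $n$-vector of $P$. We claim that
\begin{equation}\label{eq:tauQ}
\tau_Q=t\xi+O(\rho)\quad\text{for some }t\gtrsim1.
\end{equation}
The ball $B(x_Q,4r)\subset Q$, with $r=c_0\ell(Q)/4$, is flat. Let $\varphi=\one_W(\varphi_0\circ\pi)$, where $\varphi_0\geq0$ is a standard bump function of height one in $\Delta(\pi x_Q,r)$. Then $\varphi$ is $C/r$-Lipschitz on $X$, and $\int\varphi\,d\mu\approx r^n$. Since $Q$ is quiet,
\[
\int\varphi\tau\,d\mu=\tau_Q\int\varphi\,d\mu+O(\rho r^n).
\]
Compute the left side in orthonormal coordinates adapted to $P$. Its $\xi$-component is $\int\varphi_0\approx r^n$, by \eqref{eq:degree}. Every other component involves a normal coordinate $y$, which is $O(\rho r)$ on $W$. By Stokes' formula, such a component is, up to sign,
\[
\int_X\varphi\,dy\wedge dx_I=-\int_Xy\,d\varphi\wedge dx_I=O(\rho r^n).
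\]
This proves \eqref{eq:tauQ}.

Now select $Q_0$. Inside each selected cube $Q$, select the maximal cubes $Q'$ with $|\tau_{Q'}-\tau_Q|>\rho$. By orthogonality, the selected cubes have total measure at most $(1+\rho^{-2})\mu(Q_0)$. Consider the good cubes for which the smallest selected cube containing them is the same. By \eqref{eq:tauQ}, their planes make angles $O(\rho)$ with each other. So their sets $\Theta(Q)$ all lie within $C\rho$ of a single great $(n-1)$-sphere. The good cubes therefore contribute $\lesssim\rho^{-n-1}\mu(Q_0)$ to $\int\mathcal N$.
\end{proof}

Let $m=11n+4$. For a ball $B$ and a linear mapping $T\colon\R^N\to\R^m$, define the open set
\[
E(B,T)=\bigcup\big\{B(x,2a|x-y|):\ x,y\in B,\ |T(x-y)|<a^{-1/2}|x-y|\big\}.
\]

\begin{lemma}\label{lem:projection}
Let $a$ be large. For each ball $B$ of radius $r\leq2$ there is a linear mapping $T_B$ with $\|T_B\|\leq1$ and $\mu(E(B,T_B))\lesssim a^{-3n-1/2}r^n$.
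\end{lemma}
\begin{proof}
Let $T$ have independent entries, uniformly distributed on $[-(mN)^{-1/2},(mN)^{-1/2}]$. Then $\|T\|\leq1$. For each unit vector $\theta$, the event $|T\theta|<t$ has probability $\lesssim t^m$.

Put $\rho=a^{-1/2}$. Consider the cubes that meet $B$ and have $\ell(Q)<4r$. They lie in boundedly many cubes of size $\approx r$. Call such a cube \textit{failing} if $|T\theta|<\rho$ for some $\theta\in\Theta(Q)$. By Lemma~\ref{lem:directions}, the expected measure of the union of the failing cubes is
\[
\lesssim\rho^{m-3n-3}r^n=a^{-4n-1/2}r^n.
\]
Choose $T_B$ for which this bound holds. Each ball in the definition of $E(B,T_B)$ lies in $B(x_Q,Ca\ell(Q))$ for some maximal failing cube $Q$. This enlargement multiplies the measure by at most $Ca^n$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:David}, we may assume that $X\subset\R^N$. The Nagata dimension of a metric space is at most its Assouad dimension~\cite{LR}. So, by~\cite[Proposition 2.5]{LS}, there is $c\in(0,1]$ such that for every $t>0$ the space $X$ is covered by $n+1$ families of sets of diameter at most $t$, with the sets in each family $ct$-separated. In this proof, constants may also depend on $c$.

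Put $u_0=T_X$ and $\Omega_1=E(X,T_X)$. Suppose that $\Omega_j$, $j\geq1$, has been defined. For each integer $i$, intersect the layer $\{2^{-i}\leq\delta_j<2^{1-i}\}$ with the sets of the cover at scale $t=2^{-i}/10$. Give each resulting nonempty piece $A$ a color, consisting of its family and the parity of $i$. There are $2(n+1)$ colors.

Write $t_A$ for the scale of $A$. Choose $x_A\in A$ and put $B_A=B(x_A,2t_A)$. Let $\chi_A$ be a $C/t_A$-Lipschitz cutoff, equal to $1$ within distance $ct_A/8$ of $A$ and to $0$ beyond distance $ct_A/4$. Cutoffs of the same color have disjoint supports. Define $u_j\colon X\to(\R^m)^{2(n+1)}$ by taking as its component of a given color
\[
\sum_{A\text{ of that color}}\chi_A(x)\,T_{B_A}(x-x_A),
\]
and set $\Omega_{j+1}=\bigcup_AE(B_A,T_{B_A})$. We pad $u_0$ with zeros so that it has the same target.

We check the hypotheses of Proposition~\ref{prop:nested} for large $a$. By Lemma~\ref{lem:projection}, the balls forming $E(B_A,T_{B_A})$ have radii less than $t_A$. So they lie in $B(x_A,3t_A)\subset\Omega_j$. A ball $B(x,\delta_j(x)/2)$ meets boundedly many of the balls $B(x_A,3t_A)$, and these have $t_A\approx\delta_j(x)$. This gives (i). The mappings $u_j$ are $C$-Lipschitz, which gives (ii).

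For (iii), let $j=\gamma(x,|x-y|)\geq1$, and let $A$ be a piece containing $x$. Then $|x-y|<\delta_j(x)/a\leq ct_A/8$. So one component of $u_j(x)-u_j(y)$ is $T_{B_A}(x-y)$. If this vector had length less than $a^{-1/2}|x-y|$, then $\delta_{j+1}(x)\geq2a|x-y|$, contrary to the definition of $\gamma$. The case $j=0$ is the same.

Proposition~\ref{prop:nested} with $L=7$ now gives the required embedding into $\R^{14(n+1)m}$.
\end{proof}

\section{Construction of the quasiregular curve}\label{sec:curve}

By Theorem~\ref{thm:B}, we may assume that $X\subset\R^N$ with $N=N(n)$. Fix a Lipschitz mapping $f_0\colon X\to\Sp^n$ of degree one, so that $\int J(f_0)\,d\mu=|\Sp^n|$. In this section, constants may also depend on $f_0$.

The other components of the curve will have degree zero. Their role is to redistribute $J(f_0)$ into a positive density that also dominates their own derivatives.

\subsection{Auxiliary results}
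Write $\mathcal Mh=M(|h|^4)^{1/4}$. This operator is countably subadditive and bounded on $L^5$. The next lemma uses the iteration of Rubio de Francia~\cite{RdF}.

\begin{lemma}\label{lem:weight}
There are a function $w\in L^5(X)$, with $w\gtrsim1$ and $\|w\|_5\lesssim1$, and a form $\eta$ with majorant $Cw$, such that
\[
J(f_0)+D\eta=w\quad\text{and}\quad\mathcal Mw\leq Cw\quad\text{almost everywhere}.
\]
\end{lemma}
\begin{proof}
Let $h_0=1$. Given $h_i\geq0$, put $c_i=|\Sp^n|^{-1}\int h_i\,d\mu$. Theorem~\ref{thm:C} gives a form $\eta_i$ with $D\eta_i=h_i-c_iJ(f_0)$, and a majorant $g_i$ of $\eta_i$ with $\|g_i\|_5\lesssim\|h_i\|_5$. Set
\[
h_{i+1}=(g_i+\mathcal Mh_i)/C_1,
\]
where the constant $C_1$ is so large that $\|h_{i+1}\|_5\leq\frac12\|h_i\|_5$. Then $\sum g_i$ and $\mathcal M\sum h_i$ are both at most $C_1\sum h_i$. Also $c=\sum c_i\approx1$. Take $w=c^{-1}\sum h_i$ and $\eta=c^{-1}\sum\eta_i$.
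\end{proof}

In the formula $D\eta=\sum_IJ(\eta_I,x_I)$, the first coordinate of each mapping has derivative of size $w$, and the others have derivative of size $1$. A quasiregular curve needs all of them to have size $w^{1/n}$. We arrange this by Lipschitz truncation and rescaling.

Let $t_0\approx1$ be the fourth root of the mean of $w^4$, so that $\mathcal Mw\geq t_0$. Put $\Omega_0=X$ and
\[
\Omega_j=\{\mathcal Mw>t_0a^{nj}\},\qquad j\geq1.
\]
These sets are open, and
\begin{equation}\label{eq:wlower}
w\gtrsim a^{nj}\quad\text{almost everywhere on }\Omega_j,\qquad j\geq0.
\end{equation}

\begin{lemma}\label{lem:split}
There is an integer $k_0$, depending only on $n$, such that the following holds for large $a$. There are $Ca$-Lipschitz mappings $u_j=(u_{j,1},\dots,u_{j,k_0})\colon X\to(\R^n)^{k_0}$ that, together with the sets $\Omega_j$, satisfy the hypotheses of Proposition~\ref{prop:nested}, and
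\begin{equation}\label{eq:split}
\sum_{j\geq0}\sum_{l=1}^{k_0}J(a^ju_{j,l})=D\eta\qquad\text{almost everywhere}.
\end{equation}
\end{lemma}
\begin{proof}
We first verify (i). For $j=0$, the weak type inequality gives $\mu(\Omega_1)\lesssim a^{-4n}$. Let $j\geq1$, $x\in\Omega_j$ and $\delta=\delta_j(x)$. If a ball of radius at least $\delta$ meets $B(x,\delta/2)$, then its triple meets $X\setminus\Omega_j$. So the mean of $w^4$ over this ball is $\lesssim a^{4nj}$. For large $a$, it follows that on $\Omega_{j+1}\cap B(x,\delta/2)$ we have $\mathcal M(w\one_{B(x,3\delta)})>t_0a^{n(j+1)}$. By the weak type inequality, this set has measure $\lesssim a^{-4n}\delta^n$. This proves (i).

Replace $\eta$ by the limit of its means over small balls. The usual telescoping argument shows that this limit exists wherever $Mw<\infty$, and that $CMw$ is a majorant with no exceptional points in that set. Hence $\eta$ is $Ca^{nj}$-Lipschitz on $X\setminus\Omega_j$. For $j\geq1$, let $\eta^{(j)}$ be a $Ca^{nj}$-Lipschitz extension of this restriction to $X$, and let $\eta^{(0)}=0$. Put
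\[
\theta_j=\eta^{(j+1)}-\eta^{(j)}=\sum_I\theta_{j,I}\,dx_I.
\]
Then $\theta_j$ is $Ca^{n(j+1)}$-Lipschitz, vanishes outside $\Omega_j$, and satisfies $|\theta_j|\lesssim a^{n(j+1)}\delta_j$. Almost every point lies in only finitely many sets $\Omega_j$, so $\sum_jD\theta_j=D\eta$ almost everywhere.

For $j\geq1$, take the Euclidean Whitney cubes $A$ of the complement of $X\setminus\Omega_j$ in $\R^N$, with centers $x_A$. Let $(\chi_A)$ be a standard partition of unity with $\chi_A$ supported in $\frac{17}{16}A$. Let $\tilde\chi_A$ be a standard cutoff, equal to $1$ on $\frac{11}{10}A$ and supported in $\frac98A$. Color the cubes so that the cubes $\frac98A$ of each color are disjoint. The number of colors needed depends only on $N$, hence only on $n$. For $j=0$, use a single index $A$, with $x_A\in X$ and $\chi_A=\tilde\chi_A=1$.

Let $l$ run over the pairs consisting of a color and a multi-index $I$ of length $n-1$. Define the $\R^n$-valued mapping
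\[
u_{j,l}(x)=\sum_{A\text{ of that color}}\Big(a^{1-n(j+1)}\chi_A(x)\theta_{j,I}(x),\ a\,\tilde\chi_A(x)(x-x_A)_I\Big).
\]
It is $Ca$-Lipschitz and vanishes outside $\Omega_j$, which gives (ii). Since $\tilde\chi_A=1$ near the support of $\chi_A$,
\[
J(a^ju_{j,l})=\sum_{A\text{ of that color}}D(\chi_A\theta_{j,I}\,dx_I).
\]
Summing over $l$ and $j$ gives \eqref{eq:split}.

Finally, let $j=\gamma(x,|x-y|)$. For large $a$, there is an index $A$ with $\tilde\chi_A(x)=\tilde\chi_A(y)=1$. Since $n\geq2$, every coordinate of $a(x-y)$ then occurs among the coordinates of $u_j(x)-u_j(y)$. This gives (iii).
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:nested} with $L=n+7$ to the mappings of Lemma~\ref{lem:split}. The resulting embedding $\Psi$ has the $\R^n$-valued components
\[
f_{i,l}=\sum_{j\equiv i\ (\mathrm{mod}\ L)}a^ju_{j,l},\qquad1\leq i\leq L,\quad1\leq l\leq k_0.
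\]

\textit{Step 1: positivity.} Fix $j$. By \eqref{eq:Psi}, we have $|\Psi(x)-\Psi(y)|\leq C(a)a^j|x-y|$ for all $x\notin\Omega_{j+1}$ and $y\in X$. Outside $\Omega_{j+1}$, the mapping $\Psi$ agrees with the Lipschitz mapping obtained by omitting the terms of index greater than $j$. Using density points, we see that $\Psi$ is differentiable along $X$ at almost every point of $\Omega_j\setminus\Omega_{j+1}$, with the same differential as this finite sum.

At such a point, expand $J(f_{i,l})$ by multilinearity. The unmixed terms add up to the left side of \eqref{eq:split}. Each mixed term has a factor of index at most $j-L$. So the mixed terms have total size
\[
\lesssim(a^{j+1})^{n-1}a^{j+1-L}=a^{nj-7}.
\]
By Lemma~\ref{lem:weight} and \eqref{eq:wlower}, we can now fix $a$ so large that, for all $j$,
\begin{equation}\label{eq:sumJ}
J(f_0)+\sum_{i,l}J(f_{i,l})\geq w-Ca^{nj-7}\geq c_1a^{nj}
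\end{equation}
almost everywhere on $\Omega_j\setminus\Omega_{j+1}$, with $c_1>0$. From here on, constants may depend on $a$.

\textit{Step 2: passing to spheres.} The images of the $f_{i,l}$ lie in the interior of a closed cube in $\R^n$. There is a smooth mapping $\Pi$ from this cube into $\Sp^n$ with Jacobian identically $1$. To construct it, first stretch the cube by a linear mapping of determinant one into a long box $[-A,A]\times[-t,t]^{n-1}$ with $t$ small. Then wrap the box by
\[
(\vartheta,s,y)\longmapsto\big(\sqrt{2(s+2t)}\,e^{-\mathrm i\vartheta},\,y\big)\in\mathbb C\times\R^{n-2}.
\]
This mapping has Jacobian $1$, and its image lies in a small ball. Finally, apply a volume-preserving oriented chart of $\Sp^n$.

Let $\Pi_0\colon\R^n\to\Sp^n$ be the inverse stereographic projection. For small $\epsilon>0$, define
\[
F=\Big(f_0,\ (\Pi\circ f_{i,l})_{i,l},\ (\Pi_0\circ\epsilon f_{i,l})_{i,l}\Big)\colon X\to(\Sp^n)^k,\qquad k=1+2Lk_0.
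\]
The number $k$ depends only on $n$. On $\Omega_j\setminus\Omega_{j+1}$, the Jacobians of the last group of components are $O(\epsilon^na^{nj})$. Fix $\epsilon$ so small that, by \eqref{eq:sumJ},
\begin{equation}\label{eq:final}
\langle F^*\omega,\tau\rangle\geq\tfrac12c_1a^{nj}\qquad\text{almost everywhere on }\Omega_j\setminus\Omega_{j+1}.
\end{equation}
The last group of components also shows that $F$ satisfies the lower bound in \eqref{eq:Psi}. The upper bound holds because $f_0$, $\Pi$ and $\Pi_0$ are Lipschitz. By Proposition~\ref{prop:nested}, $F$ is a quasisymmetric embedding that sends null sets to null sets, and $X'=F(X)$ is admissible.

\textit{Step 3: the tangent planes of the image.} Write $\tau'$ for the tangent $n$-vector of $X'$. Almost every point of $X'$ has the form $F(x)$, where $x\in\Omega_j\setminus\Omega_{j+1}$ for some $j$, the mapping $F$ is differentiable at $x$, and \eqref{eq:final} holds at $x$. For $y$ close to $x$ we have $\gamma(x,|x-y|)=j$. So all singular values of $dF(x)$ on $T_x$ are $\approx a^j$, and the tangent plane of $X'$ at $F(x)$ is $dF(T_x)$.

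Orient this plane by $dF_*\tau(x)$. The composition of $F$ with the projection onto it then has positive Jacobian at $x$, and hence local degree $+1$. So this is the orientation of Section~\ref{subsec:orientation}. Therefore
\[
\langle\omega,\tau'\rangle(F(x))=\frac{\langle F^*\omega,\tau\rangle(x)}{|dF_*\tau(x)|}\gtrsim\frac{a^{nj}}{a^{nj}}=1.
\]
This is \eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Take $X'$ and $c$ from Theorem~\ref{thm:A}. By Stokes' formula, integration over $X'$ is an integral cycle. By \eqref{eq:positive}, $\Phi(\tau)=\langle\omega,\tau\rangle$ almost everywhere on $X'$. Since $\omega$ is closed, every integral cycle $T$ homologous to $X'$ satisfies
\[
\int\Phi(\vec T)\,d\|T\|\geq T(\omega)=\int_{X'}\omega=\int_{X'}\Phi(\tau)\,d\mathcal H^n.\qedhere
\]
\end{proof}

\end{document}
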